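\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{corA}[theoA]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{exam}{Example}
\newtheorem{rema}{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lo}{\otimes^{\mathbf L}}
\DeclareMathOperator{\gldim}{l.gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
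\DeclareMathOperator{\pr}{pr}

\title[Hereditary algebras of idempotent-free categories]{A classification of the idempotent-free categories with hereditary category algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over an arbitrary ring, which small categories without non-identity idempotents have a left hereditary category algebra. This covers all EI categories and removes the finite factorisation hypothesis from a theorem of Lackmann and Li. One new obstruction appears, namely the stabilisers of germs of morphisms. The proof rests on a formula for the global dimension of a ring graded by ordinals. As applications, we treat transporter categories of arbitrary posets with a group action, and orbit and Quillen categories of arbitrary families of subgroups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
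When is the algebra $k\C$ of a small category $\C$ left hereditary? Dicks \cite{dicks} settled this for groups, and hence for groupoids. The next case is that of EI categories, whose endomorphisms are all invertible. Li \cite{li} treated the finite ones. Lackmann and Li \cite{LL} treated infinite ones, assuming that $k$ is commutative and semisimple and that $\C$ has the \emph{finite factorisation property} FFP: each non-invertible morphism is a finite product of unfactorisable ones. Their criterion consists of hereditarity of the group rings, a unique factorisation property UFP, and two conditions $(\mathrm A_d)$ and $(\mathrm B_d)$ on stabilisers, recalled in Remark~\ref{comparison}.

They ask what happens without the FFP \cite[Question~4]{LL}. In \cite[Section~7]{LL} they show that the factorisations of a morphism must then be well-ordered, and they leave open whether there is any further obstruction. We answer this question. It turns out that the EI hypothesis can be weakened considerably as well.

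\subsection{Main results and strategies}
Call $\C$ \emph{idempotent-free} if its only idempotent endomorphisms are the identities. This holds for EI categories, and also whenever all morphisms are monic or all are epic. Write $G_x$ for the automorphism group of an object $x$. A group is \emph{$k^\times$-finite} if its order is finite and invertible in $k$, and \emph{locally $k^\times$-finite} if its finitely generated subgroups are $k^\times$-finite.

We need two notions, which are made precise in Subsection~\ref{discrete}. The \emph{well-ordered factorisation property} WFP says that the factorisations $\alpha=gf$ of each morphism are well-ordered. A \emph{germ} at $y$ is a class of non-invertible morphisms with target $y$ under the equivalence relation generated by $\alpha\sim\alpha\gamma$. The group $G_y$ permutes the germs at $y$, and $G_\xi$ denotes the stabiliser of a germ $\xi$.

\begin{theoA}\label{main}
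Let $k$ be a nonzero ring and $\C$ an idempotent-free small category which is not a groupoid. Then $k\C$ is left hereditary if and only if
\begin{enumerate}
\item $k$ is semisimple and every group ring $kG_x$ is left hereditary,
\item $\C$ has the WFP,
\item for every morphism $\alpha$, the monoid $N_\alpha=\{h\mid \alpha h=\alpha\}$ is a locally $k^\times$-finite group, and
\item the stabiliser $G_\xi$ of every germ is $k^\times$-finite.
\end{enumerate}
\end{theoA}

For EI categories with the FFP this gives back the main theorem of \cite{LL}. In general, (4) is a new obstruction: Example~\ref{cosets} is an EI category which has the WFP, has hereditary group rings and satisfies $(\mathrm A_d)$ and $(\mathrm B_d)$, but whose global dimension is $2$.

The closest earlier result outside the EI setting is Kozhukhov's description of the monoid rings which are left free ideal rings \cite{kozhukhov}; see \cite{bergman} for a survey. For a cancellative monoid with torsion-free unit group, over a division ring, Theorem~\ref{main} is essentially his theorem. The WFP appears there as rigidity together with a chain condition. Hereditary monoid rings were also studied by Cheng and Wong \cite{cheng-wong}, and the global dimension of totally ordered sets by Mitchell \cite{mitchell}.

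Without the FFP, $k\C$ need not be a tensor algebra over its group rings, and the sufficiency proofs of \cite{LL} do not apply. However, the WFP gives every morphism an ordinal length. The use of ordinal degrees goes back to Cohn's transfinite weak algorithm \cite{cohn}. We prove the following formula, which has no flatness or finiteness hypothesis.

\begin{theoA}\label{formula}
Let $A=\bigoplus_\lambda A_\lambda$ be a ring with enough idempotents which is graded by ordinals, so that $A_\mu A_\lambda\subseteq A_{\lambda+\mu}$. Put $R=A_0$ and $J=\bigoplus_{\lambda>0}A_\lambda$. Then
\begin{equation}\label{gl}
\gldim A=\max\Big\{\gldim R,\ 1+\sup_M\pd_R(J\Lo_A M)\Big\},
\end{equation}
where $M$ runs through the left $A$-modules.
\end{theoA}

For gradings in finitely many finite degrees, formulas of this type are due to Palm\'er and Roos \cite{palmer-roos}, L\"ofwall, and Minamoto and Yamaura; see \cite{MY}. The difficulty with infinite ordinals is absorption, as in $1+\omega=\omega$. We deal with it by showing that each layer of a filtered bar complex of $M$ is a direct summand of the bar complex of a \emph{different} module.

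Over a field, this leads to a version of Theorem~\ref{main} in every dimension. Here $\cd_k$ denotes the cohomological dimension of a group over $k$.

\begin{theoA}\label{explicit}
Let $k$ be a field and $\C$ a small category satisfying conditions \textup{(2)} and \textup{(3)} of Theorem~\ref{main}. Then
\[\gldim k\C=\sup\{\cd_kG_x,\ 1+\cd_kG_\xi\},\]
where $x$ runs through the objects and $\xi$ through the germs.
\end{theoA}

For algebras that are hereditary on both sides, finiteness of factorisations is automatic. For $\alpha\colon x\to y$, let $H_\alpha=\{(g,h)\in G_y\times G_x\mid g\alpha=\alpha h\}$ be its \emph{biset stabiliser}.

\begin{corA}\label{two-sided}
In the setting of Theorem~\ref{main}, $k\C$ is left and right hereditary if and only if \textup{(1)} and \textup{(2)} hold, every morphism has only finitely many factorisations up to isomorphism, and $H_\alpha$ is $k^\times$-finite for every non-invertible $\alpha$.
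\end{corA}

\subsection{Applications}
Transporter, orbit and Quillen categories need not be EI, but they are always idempotent-free. We can therefore remove the standing hypotheses on the poset, and on the family of subgroups, from the three classifications in \cite[Section~5]{LL}. New hereditary examples occur among transporter and Quillen categories, but not among orbit categories.

\subsection{Open questions}
Some restriction on idempotents is needed in Theorem~\ref{main}: the monoid $\{1,e\}$ with $e^2=e$ fails the WFP, yet its algebra is $k\times k$.

\begin{question}
Is there a useful criterion for categories with non-identity idempotents?
\end{question}

Theorem~\ref{formula} answers \cite[Question~2]{LL} for linear categories that carry an ordinal grading. We do not settle the ungraded case. Section~\ref{ungraded} shows that \eqref{gl} can fail there, even under a one-sided chain condition.

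\begin{question}
What should replace the grading for an arbitrary directed linear category?
\end{question}

\subsection{Organisation}
\begin{itemize}
\item Section~\ref{prelim} introduces the WFP, lengths and germs.
\item Section~\ref{necessity} shows that hereditarity forces conditions (2) and (3).
\item Section~\ref{sufficiency} proves Theorem~\ref{formula} and deduces the other main results.
\item Section~\ref{applications} contains the applications.
\item Section~\ref{ungraded} examines \eqref{gl} for categories without a length function.
\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $k$ is a nonzero unital ring, not necessarily commutative. Modules are left modules unless we say otherwise.

\subsection{Discrete categories}\label{discrete}
Let $\C$ be an idempotent-free small category. All our statements are invariant under equivalence, so in general arguments we take $\C$ to be skeletal. Put $A=k\C$ and $e_x=\mathrm{id}_x$.

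If $gf$ is invertible, then $f(gf)^{-1}g$ is idempotent and hence an identity, so $f$ and $g$ are invertible. The non-invertible morphisms therefore span a two-sided ideal $J$, and
\[A=R\oplus J,\qquad R=\bigoplus_xkG_x.\]

A \emph{factorisation} of $\alpha$ is a pair $(g,f)$ with $\alpha=gf$. We call $g$ its left factor and $f$ its right factor. A \emph{morphism} $(g,f)\to(g',f')$ is a morphism $h$ of $\C$ with $f'=hf$ and $g=g'h$.

\begin{defi}
The category $\C$ has the \emph{WFP} if the following hold.
\begin{itemize}
\item[(W1)] Between any two factorisations of the same morphism there is a morphism in at least one direction.
\item[(W2)] There is no infinite sequence $f_0,f_1,\dots$ with $f_n=h_nf_{n+1}$ and all $h_n$ non-invertible.
\end{itemize}
\end{defi}

Applied to a constant sequence, (W2) says that $hf=f$ forces $h$ to be invertible. In particular, any category satisfying (W2) is idempotent-free.

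Under (W2), all endomorphisms of factorisations are thus invertible. The isomorphism classes of factorisations of $\alpha$ then form a poset $\Theta(\alpha)$, in which $\theta<\theta'$ if and only if there is a non-invertible morphism $\theta\to\theta'$. Its least element is $[\alpha,\mathrm{id}]$ and its greatest element is $[\mathrm{id},\alpha]$. The WFP makes $\Theta(\alpha)$ well-ordered. For EI categories this is the poset of \cite[Section~7]{LL}, and the WFP is equivalent to all $\Theta(\alpha)$ being well-ordered.

\begin{lemma}\label{length}
If $\C$ has the WFP, there is an ordinal-valued function $\ell$ on morphisms which vanishes exactly on the isomorphisms and satisfies $\ell(gf)=\ell(f)+\ell(g)$.
\end{lemma}

\begin{proof}
Let $\ell(\alpha)$ be the order type of $\Theta(\alpha)$ with its greatest element removed. It is zero exactly when $\alpha$ is invertible. Let $\alpha=gf$ and $\theta=[g,f]$. The maps
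\[\Theta(f)\to\Theta(\alpha),\ [v,u]\mapsto[gv,u],\qquad \Theta(g)\to\Theta(\alpha),\ [v,u]\mapsto[v,uf]\]
are strictly increasing, because a non-invertible morphism between two factorisations is also one between their images. By the definition of morphisms of factorisations, the images are $\{\theta'\le\theta\}$ and $\{\theta'\ge\theta\}$ respectively. Additivity follows.
\end{proof}

\begin{defi}
Consider the equivalence relation on the non-invertible morphisms with target $y$ generated by $\alpha\sim\alpha\gamma$, where $\gamma$ is any morphism composable with $\alpha$. Its classes are the \emph{germs} at $y$. The group $G_y$ acts on them by postcomposition.
\end{defi}

The $k$-span $k\xi$ of a germ $\xi$ is a $(kG_\xi,A)$-bimodule, and $J=\bigoplus_\xi k\xi$.

\begin{lemma}\label{germs}
Under \textup{(W1)}, two morphisms lie in the same germ if and only if they have a common non-invertible left factor.
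\end{lemma}

\begin{proof}
It suffices to show that the latter relation is transitive. This holds because, by (W1), of any two left factors of a morphism one is a left factor of the other.
\end{proof}

\begin{rema}\label{comparison}
Conditions $(\mathrm A_d)$ and $(\mathrm B_d)$ of \cite{LL} ask, for all non-invertible $\alpha\colon x\to y$, that $H_\alpha$ be locally $k^\times$-finite and that its image under $\pr_1\colon H_\alpha\to G_y$ be $k^\times$-finite. For an EI category, the kernel of $\pr_1$ is $N_\alpha$ and its image stabilises the germ of $\alpha$.

Assume also the FFP. Then the WFP says that each $\Theta(\alpha)$ is a finite chain, which is the UFP \cite[Section~7]{LL}. In that case each germ $\xi$ contains an unfactorisable morphism $u$, and $G_\xi=\pr_1(H_u)$ by Lemma~\ref{germs}. So (3) and (4) together become $(\mathrm A_d)$ and $(\mathrm B_d)$.
\end{rema}

Condition (1) is made explicit by \cite[Theorem~1]{dicks}: for semisimple $k$, the ring $kG$ is left hereditary if and only if $G$ is the fundamental group of a connected graph of $k^\times$-finite groups. In particular, (1) is left--right symmetric.

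\subsection{Graded linear categories}
A \emph{ring with enough idempotents} is a ring $A=\bigoplus_{x,y}e_yAe_x$ with a given family $(e_x)$ of orthogonal idempotents. This is the same thing as a small $\Z$-linear category. Modules are required to satisfy $M=\bigoplus_xe_xM$.

An \emph{ordinal grading} is a decomposition $A=\bigoplus_\lambda A_\lambda$, indexed by ordinals, with $e_x\in A_0$ and $A_\mu A_\lambda\subseteq A_{\lambda+\mu}$. The sum is the usual non-commutative sum of ordinals. By Lemma~\ref{length}, the WFP gives $k\C$ an ordinal grading with $R$ and $J$ as in Subsection~\ref{discrete}.

For a chain complex $X$ in non-negative degrees, $\pd X$ is the supremum of all $n$ such that $\Ext^n(X,V)\neq0$ for some module $V$; cf.\ \cite{AF}. An acyclic complex has $\pd X=-\infty$. We need the following form of Auslander's lemma \cite{auslander}.

\begin{lemma}\label{auslander}
Let a complex $X$ be the union of a continuous well-ordered chain of subcomplexes $X^\lambda$, with $X^0=0$ and each $X^\lambda\subseteq X^{\lambda+1}$ degreewise split. If $H^n\Hom(X^{\lambda+1}/X^\lambda,V)=0$ for all $\lambda$, then $H^n\Hom(X,V)=0$.
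\end{lemma}

\begin{proof}
Given an $n$-cocycle $c$, we construct compatible cochains $b_\lambda$ on $X^\lambda$ with coboundary $c|_{X^\lambda}$. At a limit ordinal, take the union. At a successor, extend $b_\lambda$ to $X^{\lambda+1}$ in any way. The error is a cocycle on $X^{\lambda+1}/X^\lambda$, hence a coboundary, so the extension can be corrected.
\end{proof}

\section{Necessity}\label{necessity}

In this section $\C$ is idempotent-free and $A=k\C$ is left hereditary. Thus every map between projective modules has projective image, and its kernel is a direct summand.

\subsection{Stabilisers of morphisms}

\begin{lemma}\label{left-stab}
If $hf=f$, then $h$ is invertible.
\end{lemma}

\begin{proof}
Let $t$ be the target of $f$, and let $T=\{h\mid hf=f\}$. The surjection $Ae_t\to Af$, $a\mapsto af$, has a section $s$. The element $\varepsilon=s(f)\in e_tAe_t$ satisfies $\varepsilon f=f$ and $h\varepsilon=\varepsilon$ for all $h\in T$. Its support $F$ is finite and $F\subseteq hF$, so every $h\in T$ permutes $F$ by left multiplication.

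Since $\varepsilon f=f$, there is some $u\in F\cap T$. Then $u^nu=u$ for some $n\ge1$. So $u^n$ is idempotent, and $u$ is invertible. For arbitrary $h\in T$ we have $h^mu=u$ for some $m\geq1$, and therefore $h^m=e_t$.
\end{proof}

Write $f\prec f'$ if $f'=hf$ with $h$ non-invertible. This relation is transitive, and it is irreflexive by Lemma~\ref{left-stab}. Every finite nonempty set of morphisms thus has a $\prec$-minimal element.

\begin{lemma}\label{no-idem}
The ideal $J$ contains no nonzero idempotent.
\end{lemma}

\begin{proof}
Let $w$ be minimal in the support of such an idempotent. Then $w=uv$ with $u$ and $v$ in the support. Hence $v\prec w$, a contradiction.
\end{proof}

\begin{prop}\label{right-stab}
Every $N_\alpha$ is a locally $k^\times$-finite group.
\end{prop}

\begin{proof}
Let $x$ be the source of $\alpha$, and let $h_1,\dots,h_n\in N_\alpha$. The kernel of
\[Ae_x\longrightarrow(Ae_x)^n,\qquad a\longmapsto(ah_i-a)_i,\]
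has the form $A\varepsilon$ for an idempotent $\varepsilon\in e_xAe_x$. It contains $\alpha$, so $\alpha\varepsilon=\alpha$ and $\varepsilon\neq0$. By Lemma~\ref{no-idem}, $\varepsilon\notin J$. Since $\varepsilon h_i=\varepsilon$, all $h_i$ are invertible. Let $H\subseteq N_\alpha$ be the group they generate.

Let $\varepsilon_0\in kG_x$ be the image of $\varepsilon$ under $A\to R$. It is idempotent and satisfies $\varepsilon_0h_i=\varepsilon_0$. So it lies in the kernel $A\varepsilon$, which means $\varepsilon_0\varepsilon=\varepsilon_0$. It follows that $\varepsilon-\varepsilon\varepsilon_0$ is an idempotent in $J$, hence zero. Therefore
\[\alpha=\alpha\varepsilon=\alpha\varepsilon\varepsilon_0=\alpha\varepsilon_0,\]
so the coefficients of $\varepsilon_0$ add up to $1$. These coefficients are constant on each coset $uH$ in $G_x$. Thus $H$ is finite and its order is invertible in $k$.
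\end{proof}

\subsection{Necessity of the WFP}
For EI categories, the next two propositions correspond to results of \cite[Section~7]{LL}. The arguments there use the partial order on objects, which is not available here.

\begin{prop}\label{W1}
Condition \textup{(W1)} holds. Two factorisations of a morphism with the same right factor are isomorphic.
\end{prop}

\begin{proof}
Let $\alpha=g_1f_1=g_2f_2$ with $f_i\colon x\to t_i$. The module $P=Ae_{t_1}\oplus Ae_{t_2}$ has a $k$-basis of symbols $(u,i)$, where $u$ is a morphism with source $t_i$. Call $uf_i$ the \emph{value} of the symbol, and let $K$ be the kernel of the map $P\to Ae_x$ sending each symbol to its value. Then $K=\bigoplus_wK_w$, where $K_w$ is spanned by the differences of two symbols of value $w$, and $cK_w\subseteq K_{cw}$ for composable $c$. Being a direct summand of $P$, the module $K$ is finitely generated and satisfies $K\cap JP=JK$.

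Let $K'$ be the submodule generated by the differences $(u,i)-(v,j)\in K$ with $v$ invertible. We claim that $\overline K=K/K'$ is zero. A difference in which neither $u$ nor $v$ is invertible lies in $K\cap JP$, so $\overline K=J\overline K$. Moreover, $\overline K$ inherits the decomposition by values. If $\overline K\ne0$, choose nonzero homogeneous generators $m_1,\dots,m_r$ of values $w_1,\dots,w_r$, with $w_1$ minimal among these. From $m_1\in\sum_jJm_j$ we get $w_1=cw_j$ for some $j$ and some non-invertible $c$. This contradicts minimality and proves the claim.

Consequently, $(g_1,1)-(g_2,2)$ is a $k$-linear combination of elements
\[(cu,i)-(cv,j)\qquad\text{with $uf_i=vf_j$ and $v$ invertible.}\]
Regard these as the edges of a graph whose vertices are the symbols. Summing coefficients over the component of $(g_1,1)$ shows that a path joins $(g_1,1)$ to $(g_2,2)$. All symbols on this path have value $\alpha$, and each edge yields a morphism
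\[v^{-1}u\colon(cu,f_i)\longrightarrow(cv,f_j)\]
of factorisations of $\alpha$.

If $f_1=f_2$, all these morphisms are invertible by Lemma~\ref{left-stab}. This proves the second assertion. In general, some edge of the path has $i\neq j$. It gives a morphism between a factorisation with right factor $f_1$ and one with right factor $f_2$. By the second assertion, these are isomorphic to $(g_1,f_1)$ and $(g_2,f_2)$.
\end{proof}

\begin{prop}\label{W2}
Condition \textup{(W2)} holds.
\end{prop}

\begin{proof}
Let $f_n\colon x\to t_n$ satisfy $f_n=h_nf_{n+1}$ for all $n\geq 0$. The module $K=\bigcup_nAf_n\subseteq Ae_x$ is projective, so the surjection $p\colon\bigoplus_nAe_{t_n}\to K$ given by the $f_n$ has a section $s$. Choose $m$ such that $s(f_0)\in\bigoplus_{n\le m}Ae_{t_n}$, and let $q$ be the projection onto this summand. Then $\varphi=pqs$ maps $K$ into $Af_m$ and fixes $f_0$.

Put $g=h_0\cdots h_{m-1}$ and write $\varphi(f_{m+1})=af_m$. We obtain
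\[gf_m=f_0=\varphi(gh_mf_{m+1})=gh_maf_m.\]
Hence $gf_m=gh_muf_m$ for some morphism $u$ in the support of $a$. By Proposition~\ref{W1}, $g=gh_muv$ for some isomorphism $v$. By Proposition~\ref{right-stab}, $h_muv$ is invertible, and so is $h_m$.
\end{proof}

The necessity of (1) and (4) will be obtained together with sufficiency.

\section{Sufficiency}\label{sufficiency}

\subsection{A filtration of the bar resolution}

\begin{proof}[Proof of Theorem~\ref{formula}]
Regard $R=A/J$ as an $(R,A)$-bimodule, and put
\[d=\sup_M\pd_R(R\Lo_AM).\]
For an $R$-module $V$ we have $\Ext^n_R(R\Lo_AM,V)=\Ext_A^n(M,V)$. Hence $d\le\gldim A$. We will show that both sides of \eqref{gl} equal $d$. In this proof, $\otimes$ without subscript is taken over $\bigoplus_x\Z e_x$.

\emph{Step 1. The resolution.}
We first replace $A$ by a differential graded (dg) ring which is free over $\Z$. Start with the path ring of the quiver having one arrow $x\to y$ for each homogeneous element of $e_yAe_x$. This arrow has homological degree $0$ and the ordinal degree of that element. Then, for $i=0,1,\dots$, adjoin arrows of homological degree $i+1$ whose boundaries are the homogeneous $i$-cycles mapping to zero in $A$. Each new arrow has the endpoints and the ordinal degree of its boundary. The result is a dg ring $D$, free as an abelian group, with an ordinal grading preserved by the differential and a graded quasi-isomorphism $D\to A$. We write $|a|$ for the ordinal degree and $\bar a$ for the image in $A$.

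A \emph{model} of an $A$-module $M$ is a dg $D$-module $P$ in non-negative degrees, free as an abelian group, with a $D$-linear quasi-isomorphism $P\to M$. Models exist by the same process of killing cycles. Given one, form the two-sided bar construction
\[B=B(P)=\bigoplus_{n\ge0}\big(A\otimes D^{\otimes n}\otimes P\big)[n].\]
Its differential on $a[a_n|\cdots|a_1]p$ is the usual signed sum of the internal differentials, the \emph{inner faces} which multiply two adjacent letters $a_i$, and the \emph{left} and \emph{right faces}
\[a\bar a_n[a_{n-1}|\cdots|a_1]p,\qquad a[a_n|\cdots|a_2]a_1p.\]

This is a complex of projective $A$-modules. With $D$ in place of the first factor $A$, the bar construction is homotopy equivalent to $P$. Replacing $D$ by $A$ is a quasi-isomorphism for each $n$, because $D^{\otimes n}\otimes P$ is a bounded below complex of free abelian groups. Filtering by $n$ shows that $B$ is a projective resolution of $M$. In particular,
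\[L=L(P)=B/JB\]
represents $R\Lo_AM$, and $\pd_RL\le d$.

\emph{Step 2. The filtration.}
For homogeneous letters, define the \emph{weight} of $a[a_n|\cdots|a_1]p$ to be the ordinal $|a_1|+\dots+|a_n|$. The internal differentials and inner faces preserve the weight. The left face preserves it if $|a_n|=0$, and lowers it otherwise. The right face does not raise it.

So the elements of weight at most $\lambda$ span a subcomplex, both in $B$ and in $L$. These filtrations are degreewise split. Let $B_\lambda$ and $L_\lambda$ be the quotients of the parts of weight $\le\lambda$ by the parts of weight $<\lambda$. Each $L_\lambda$ is a complex of projective $R$-modules. In $B_\lambda$ the left face survives only if $|a_n|=0$, and therefore
\begin{equation}\label{layers}
B_\lambda\cong A\otimes_RL_\lambda.
\end{equation}

\emph{Step 3. We have $\pd_RL_\lambda\le d$ for every $\lambda$.}
If $\lambda>0$, let $\kappa$ be the largest ordinal of the form $\omega^\rho$ with $\kappa\le\lambda$. If $\lambda=0$, let $\kappa=1$. Cantor's normal form gives the following facts.
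\begin{enumerate}
\item[(a)] $\mu+\nu<\kappa$ if and only if $\mu<\kappa$ and $\nu<\kappa$.
\item[(b)] If $\mu<\kappa$, then $\mu+\nu=\lambda$ if and only if $\nu=\lambda$.
\item[(c)] If $\mu\ge\kappa$, then $\mu+\lambda>\lambda$.
\end{enumerate}

By (a), the projections of $D$ and $A$ onto their parts of ordinal degree $<\kappa$ are compatible (dg) ring endomorphisms. Restrict $P$ and $M$ along them to obtain $P'$ and $M'$. Thus the underlying complexes are unchanged, elements of degree $<\kappa$ act as before, and elements of degree $\ge\kappa$ act as zero. Clearly $P'$ is a model of $M'$.

In $L(P')$ the left face vanishes unless $|a_n|=0$, so only the right face can change the weight. It vanishes unless $\mu=|a_1|<\kappa$, in which case it takes weight $\mu+\nu$ to weight $\nu$. By (b), both the part of weight $\lambda$ and the sum of the parts of all other weights are subcomplexes of $L(P')$.

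By (b) and (c), the right face survives in $L_\lambda$ exactly when $|a_1|<\kappa$. Hence $L_\lambda$ coincides with the weight $\lambda$ part of $L(P')$. So it is a direct summand of $L(P')$, and $\pd_RL(P')\le d$ by Step~1.

\emph{Step 4. Conclusion.}
For every $A$-module $V$ and $n>d$, Step~3 and \eqref{layers} give
\[H^n\Hom_A(B_\lambda,V)=\Ext^n_R(L_\lambda,V)=0.\]
Lemma~\ref{auslander} yields $\Ext^n_A(M,V)=0$. Thus $\gldim A=d$.

The complex $L_0$ is the bar construction for $R$, the ordinal degree $0$ part of $D$, and $P$. As in Step~1, it is a projective resolution of $M$ over $R$. Since every $R$-module is the restriction of an $A$-module, Step~3 gives $\gldim R\le d$.

The inclusion $R\subseteq A$ also makes $L_0$ an $R$-subcomplex of $B$. Both complexes resolve $M$, so $B/L_0$ is acyclic. The exact sequence
\[0\longrightarrow JB\longrightarrow B/L_0\longrightarrow L/L_0\longrightarrow0\]
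and the equality $JB=J\otimes_AB$ show that
\[\pd_R(L/L_0)=1+\pd_R(J\Lo_AM).\]
This is at most $d$ by Step~3 and Lemma~\ref{auslander}. So the right-hand side of \eqref{gl} is at most $d$. It is at least $d$ because $\pd_RL\le\max\{\pd_RL_0,\pd_R(L/L_0)\}$ for every $M$.
\end{proof}

\subsection{Passage to discrete categories}
We return to $A=k\C$.

\begin{lemma}\label{flat}
If $\C$ satisfies conditions \textup{(2)} and \textup{(3)}, then $J$ is a flat right $A$-module.
\end{lemma}

\begin{proof}
By Lemma~\ref{germs}, each summand $k\xi$ of $J$ is the directed union of the right ideals $\beta A$ with $\beta\in\xi$. It suffices to show that these are flat.

Let $t$ be the source of $\beta$. By (W1), and since $N_\beta$ is a group, $\beta\gamma=\beta\gamma'$ holds if and only if $\gamma'\in N_\beta\gamma$. Hence $\beta A$ is the direct limit of the modules
\[e_tA\Big/\sum_{h\in H}(h-e_t)A,\]
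where $H$ runs through the finite subgroups of $N_\beta$. Such a module is isomorphic to $\varepsilon_HA$ for the idempotent $\varepsilon_H=|H|^{-1}\sum_{h\in H}h$, so it is projective.
\end{proof}

For a $k$-module $V$, let $\underline V$ be the constant functor on $\C$ with value $V$.

\begin{prop}\label{germ-formula}
If $\C$ satisfies conditions \textup{(2)} and \textup{(3)}, then
\[\gldim k\C=\sup\big\{\gldim kG_x,\ 1+\pd_{kG_\xi}(k\xi\otimes_AM)\big\},\]
taken over all objects $x$, germs $\xi$ and $A$-modules $M$. Moreover, $k\xi\otimes_A\underline V\cong V$ with trivial $G_\xi$-action.
\end{prop}

\begin{proof}
Theorem~\ref{formula} applies by Lemma~\ref{length}. By Lemma~\ref{flat},
\[J\Lo_AM\simeq J\otimes_AM\cong\bigoplus_y\bigoplus_\xi kG_y\otimes_{kG_\xi}(k\xi\otimes_AM),\]
where $\xi$ runs through representatives of the $G_y$-orbits of germs at $y$. Induction from a subgroup does not change the projective dimension. Indeed, induction and restriction are exact and preserve projectives, and a module is a summand of the restriction of its induction. This proves the formula.

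Finally, $k\xi\otimes_A\underline V$ is the quotient of $\bigoplus_{\alpha\in\xi}V$ which identifies the copies indexed by $\alpha$ and $\alpha\gamma$. By the definition of a germ, it is $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1)--(4). All rings $kG_\xi$ are semisimple by Maschke's theorem, so $\gldim k\C\le1$ by Proposition~\ref{germ-formula}.

Conversely, let $k\C$ be left hereditary. Propositions~\ref{right-stab}, \ref{W1} and \ref{W2} give (2) and (3). By Proposition~\ref{germ-formula}, all $kG_x$ are left hereditary, and every $k$-module $V$ with trivial action is projective over every $kG_\xi$.

Since $\C$ is not a groupoid, it has at least one germ. So every $k$-module is projective, and $k$ is semisimple. Taking $V=k$, we see that the augmentation $kG_\xi\to k$ splits. Thus $kG_\xi$ contains an invariant element with coefficient sum $1$, and $G_\xi$ is $k^\times$-finite.
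\end{proof}

\begin{proof}[Proof of Corollary~\ref{two-sided}]
Suppose that $k\C$ is hereditary on both sides, and apply Theorem~\ref{main} to $k\C$ and to $k^{\mathrm{op}}\C^{\mathrm{op}}$. Both $\Theta(\alpha)$ and its opposite are well-ordered, so $\Theta(\alpha)$ is finite. For non-invertible $\alpha$, the two projections of $H_\alpha$ lie in germ stabilisers of $\C$ and of $\C^{\mathrm{op}}$. So $H_\alpha$ is $k^\times$-finite.

Conversely, the stated conditions make all lengths finite. They then pass to $\C^{\mathrm{op}}$, so it is enough to check (3) and (4). If $\alpha h=\alpha$, then $\ell(h)=0$. Thus $N_\alpha$ is a group, which is trivial if $\alpha$ is invertible and embeds into $H_\alpha$ otherwise. Every germ $\xi$ contains a morphism $u$ of length $1$, and $G_\xi=\pr_1(H_u)$ by Lemma~\ref{germs}.
\end{proof}

\subsection{Higher global dimension}

\begin{proof}[Proof of Theorem~\ref{explicit}]
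Over a field, $\gldim kG=\pd_{kG}k=\cd_kG$ for every group $G$. So in Proposition~\ref{germ-formula} we have $\pd_{kG_\xi}(k\xi\otimes_AM)\le\cd_kG_\xi$, with equality for $M=\underline k$.
\end{proof}

Theorem~\ref{formula} also turns the upper bound of \cite[Subsection~4.4]{LL} into an equivalence. The hypothesis on $U$ below is Condition (BP) of that paper, and the two conditions on $K$ are its Conditions $(\mathrm A_N)$ and $(\mathrm B_N)$.

\begin{cor}
Let $N\ge1$, and let $A$ be the tensor ring of an $(R,R)$-bimodule $U$ which is projective as a left module. Then $\gldim A\le N$ if and only if $\gldim R\le N$ and, for every $(N-1)$-st syzygy $K$ over $R$, we have $\Tor_1^R(U,K)=0$ and $U\otimes_RK$ is projective.
\end{cor}

\begin{proof}
By Theorem~\ref{formula} we may assume $\gldim R\le N$. Since $J=U\otimes_RA$ and $A$ is left projective over $R$, the complex $J\Lo_AM$ is represented by $U\otimes_RP$, where $P$ is any projective resolution of $M$ over $R$. This complex of projectives has dimension at most $N-1$ if and only if its homology vanishes in degrees $\ge N$ and its cokernel in degree $N-1$ is projective. Let $K$ be the $(N-1)$-st syzygy of $M$ in $P$. The cokernel is $U\otimes_RK$, and the homology in question reduces to $\Tor_1^R(U,K)$ because $\pd_RK\le1$. Now apply Theorem~\ref{formula}.
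\end{proof}

\begin{exam}
For $N\ge2$, neither (BP) nor the UFP is necessary, so \cite[Question~1]{LL} has a negative answer. Let $k$ be a field, and let $\C$ have two objects $x<y$ with $G_x=1$, $G_y=\Z^N$ and $\C(x,y)=\Z^N/\Z$. Then (BP) fails, but $\gldim k\C=\max\{N,2\}=N$ by Theorem~\ref{explicit}. Adding a disjoint commutative square, which has global dimension $2$, destroys the UFP.
\end{exam}

\section{Applications}\label{applications}

In this section $k$ is a field and $G$ is a group. A \emph{family} $\F$ is a nonempty set of subgroups of $G$ closed under conjugation and passage to subgroups. Its members may be infinite. We use the standard fact that the subgroups of a group form a chain if and only if it is cyclic of prime power order or a Pr\"ufer group $\Z/p^\infty$.

\subsection{Transporter categories}
Let $\P$ be any $G$-poset. The morphisms $x\to y$ of $\P\rtimes G$ are the elements $g\in G$ with $gx\le y$. The automorphism group $G_y$ is the stabiliser of $y$.

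\begin{thm}\label{transporter}
The algebra $k(\P\rtimes G)$ is left hereditary if and only if
\begin{itemize}
\item every interval $[x,y]$ of $\P$ is well-ordered,
\item every $kG_y$ is hereditary, and
\item for every $y$, the group $G_y$ acts with $k^\times$-finite stabilisers on the set of connected components of $\P_{<y}$.
\end{itemize}
If the first condition holds, the global dimension is given by Theorem~\ref{explicit}, with these stabilisers as the groups $G_\xi$.
\end{thm}

\begin{proof}
The category is cancellative, so it is idempotent-free and all $N_\alpha$ are trivial. Send a factorisation $(u,v)$ of $g\colon x\to y$ through $t$ to the point $ut$. This is an equivalence from the category of factorisations to $[gx,y]$. So the first condition is the WFP. Likewise, sending a non-invertible $g\colon x\to y$ to $gx$ identifies the germs at $y$ equivariantly with the components of $\P_{<y}$. Apply Theorems~\ref{main} and \ref{explicit}; the case of a groupoid is immediate.
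\end{proof}

\begin{exam}\label{cosets}
Let $G$ be the union of a strictly increasing sequence $H_0<H_1<\cdots$ of $k^\times$-finite groups, so that $\cd_kG=1$. Let $\P$ consist of $G$ and all cosets $gH_n$, ordered by inclusion. Then $\P\rtimes G$ is an EI category with the WFP, and its isomorphism classes of objects form the poset $\N\cup\{\infty\}$. Its group rings are hereditary. The biset stabilisers of its non-invertible morphisms embed into the groups $H_n$, so $(\mathrm A_d)$ and $(\mathrm B_d)$ hold.

However, the cosets $gH_n$ form a connected poset. The top object therefore has a single germ, with stabiliser $G$, and $\gldim k(\P\rtimes G)=2$. So a further condition is indeed needed without the FFP, a possibility raised at the end of \cite[Section~7]{LL}.
\end{exam}

\subsection{Orbit categories}
The category $\mathrm{Or}(G,\F)$ consists of the $G$-sets $G/K$ with $K\in\F$ and the $G$-maps between them. All its morphisms are epic.

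\begin{thm}
If $k\mathrm{Or}(G,\F)$ is left hereditary, then all members of $\F$ are finite. Hence the classification in \cite[Subsection~5.2]{LL} is valid for arbitrary families.
\end{thm}

\begin{proof}
Suppose that $K\in\F$ is infinite. Up to isomorphism, the factorisations of the projection $G/1\to G/K$ correspond to the subgroups of $K$. By Theorem~\ref{main} these form a chain, so $K$ is a Pr\"ufer group. Let $C$ be its subgroup of prime order. The projection $G/1\to G/C$ factors through every morphism with target $G/C$, so there is a single germ at $G/C$. Its stabiliser $N_G(C)/C$ contains the infinite group $K/C$, contradicting (4).
\end{proof}

\subsection{Quillen categories}
The objects of $\mathcal Q(G,\F)$ are the members of $\F$, and its morphisms are the homomorphisms induced by conjugation in $G$. All of them are monic.

\begin{thm}
The algebra $k\mathcal Q(G,\F)$ is left hereditary if and only if every $K\in\F$ is cyclic of prime power order or a Pr\"ufer group, and every $N_G(K)/C_G(K)$ is $k^\times$-finite. In that case it is right hereditary if and only if $\F$ contains no Pr\"ufer group.
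\end{thm}

\begin{proof}
We may assume that $\F$ has a nontrivial member. All $N_\alpha$ are trivial. Up to isomorphism, the factorisations of $\alpha\colon H\to K$ correspond to the subgroups between $\alpha(H)$ and $K$. So the WFP is equivalent to the first condition. Each nontrivial $K$ has a single germ, that of $1\to K$, with stabiliser $N_G(K)/C_G(K)$. Now apply Theorem~\ref{main} and Corollary~\ref{two-sided}.
\end{proof}

\section{Categories without a length function}\label{ungraded}

Formula \eqref{gl} makes sense for $A=k\C$ whenever $\C$ is idempotent-free. It is natural to ask whether a chain condition can replace the grading. We show that a two-sided condition can, and that (W2) alone cannot.

\begin{prop}
Suppose that $\C$ has no infinite sequence $\alpha_n=g_n\alpha_{n+1}f_n$ in which, for each $n$, at least one of $g_n$ and $f_n$ is non-invertible. Then \eqref{gl} holds for $A=k\C$.
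\end{prop}

\begin{proof}
Define ordinals recursively by
\[w(\alpha)=\sup\{w(\beta)+1\mid\alpha=g\beta f\text{ with $g$ or $f$ non-invertible}\}.\]
The function $w$ vanishes exactly on isomorphisms and is unchanged by composing with them.

Follow the proof of Theorem~\ref{formula} with $D=\tilde k\otimes_\Z\Z\C$, where $\tilde k\to k$ is a dg ring resolution as in Step~1. Give a word whose letters involve the morphisms $\alpha_n,\dots,\alpha_1$ the weight $w(\alpha_n\cdots\alpha_1)$. Both outer faces now preserve the weight if the morphism removed is invertible, and lower it otherwise. So Step~2 is unchanged. In Step~3, obtain $P'$ from $P$ by letting all non-invertible morphisms act as zero; then $L(P')=\bigoplus_\lambda L_\lambda$. Step~4 applies as before, with the part of $D$ spanned by isomorphisms as its degree $0$ part.
\end{proof}

\begin{prop}
Let $k$ be a field. There is an EI category $\C$ satisfying \textup{(W2)} for which the right-hand side of \eqref{gl} is at most $3$, while $\gldim k\C\ge4$.
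\end{prop}

\begin{proof}
\emph{The category.} Let $\D$ have object set $\N\times\Z$ and
\[\D((m,i),(n,j))=\{p\in\N\mid p\ge m,\ p\ge n,\ 2p-m-n\le j-i\}.\]
Composition is given by the maximum. Form $\C$ by adding objects $y_n$ for $n\in\N$, with
\[\C(y_{n'},y_n)=\Z^2\ \text{ for }n'\ge n,\qquad\C((m,i),y_n)=\{p\mid p\ge m,\ p\ge n\},\]
and no further morphisms. Elements of $\Z^2$ compose by addition, natural numbers by the maximum, and $g\circ p=p$ for $g\in\Z^2$. Non-identity morphisms of $\D$ raise the second coordinate, and $p\colon(m,i)\to y_n$ factors through $y_{n'}$ only if $n\le n'\le p$. Hence $\C$ is EI and satisfies (W2).

\emph{The upper bound.} Let $Q_{n,j}=e_{(n,j)}A$. Composing with $n\colon(n,j-1)\to(n,j)$ embeds $Q_{n,j-1}$ into $Q_{n,j}$. The cokernel $Q'_{n,j}$ has as a basis the morphisms with $2p-m-n=j-i$.

Composing with $n+1\colon(n+1,j-1)\to(n,j)$ embeds $Q'_{n+1,j-1}$ into $Q'_{n,j}$. The cokernel $Q''_{n,j}$ retains the basis elements with $p=n$.

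For $n\ge1$, composing with $n\colon(n-1,j-1)\to(n,j)$ embeds $Q''_{n-1,j-1}$ into $Q''_{n,j}$, with cokernel $Q_{n,j}/e_{(n,j)}J$. For $n=0$, this last module is $Q''_{0,j}$ itself. So it has projective dimension at most $3$, and the right module $e_{(n,j)}J$ has projective dimension at most $2$.

Let $X_n\subseteq e_{y_n}A$ be spanned by the morphisms with source in $\D$. Then $X_n=\varinjlim_jQ_{n,j}$ is flat, and $p\mapsto\max(p,n+1)$ retracts it onto $X_{n+1}$. The exact sequence
\[0\longrightarrow e_{y_{n+1}}A\longrightarrow e_{y_n}J\longrightarrow X_n/X_{n+1}\longrightarrow0\]
shows that $e_{y_n}J$ is flat. The automorphism groups are trivial in $\D$, and $\gldim k\Z^2=2$. Therefore $\pd_R(J\Lo_AM)\le2$ for all $M$, and $\gldim R=2$.

\emph{The lower bound.} Since $X_n=\varinjlim_jQ_{n,j}$, the constant module satisfies $\underline k\simeq A\Lo_{k\D}\underline k$. Thus $\Ext_A^*(\underline k,V)=0$ whenever $V$ vanishes on $\D$. Take such a $V$ with $V(y_n)=t^nk[t]$, where morphisms act by the inclusions.

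The objects $y_n$ span a full subcategory $\mathcal U\cong\Z^2\times\N^{\mathrm{op}}$ which no morphism leaves. Let $K\subseteq\underline k$ be the submodule supported on $\mathcal U$. Then
\[\Ext_A^4(\underline k/K,V)\cong\Ext^3_{k\mathcal U}(\underline k,V)\cong H^2\big(\Z^2;\textstyle\varprojlim^1V\big)\cong k[[t]]/k[t]\neq0.\qedhere\]
\end{proof}

\end{document}
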